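\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Conservation Laws for Limit Shapes]{Conservation Laws for Limit Shapes of the Six Vertex Model with Frozen Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Reshetikhin--Sridhar Hamiltonians are conserved along limit shapes of the 6-vertex model on a cylinder, across frozen regions, once the momentum in those regions is suitably chosen. The result holds for every $\Delta$ and for inhomogeneous weights. It uses neither the Bethe ansatz nor smoothness of the surface tension or of the limit shape. We also obtain local conservation laws with explicit fluxes in planar domains, and an unconditional proof of the Hessian identity behind Poisson commutativity.
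\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Limit shapes of the 6-vertex model minimize a convex functional of a height function whose gradient is confined to a square \cite{CKP,Sh,LT}. Where the gradient reaches the boundary of the square, the limit shape is frozen. Reshetikhin and Sridhar \cite{RS} wrote the Euler--Lagrange equation on a cylinder as a Hamiltonian system and showed that the Hamiltonians $H_v$ attached to different spectral parameters Poisson commute. Keating, Reshetikhin and Sridhar \cite{KRS} extended this to inhomogeneous weights.

Both arguments have two limitations. First, they rely on the Bethe ansatz description of the free energy in a field \cite{NK}, which is conjectural in general \cite[Conjectures 2.1, 2.2]{KRS}. Second, they are computations with smooth functions away from the gradient constraints. The effect of such constraints on integrability is posed as a question at the end of \cite{RS}.

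There has been recent progress on the first point. Building on the zero field analysis of \cite{DKKMT}, Bufetov and Obukhov \cite{BO} justified the Bethe ansatz for square ice in a range of densities and fields, and found the limit shape for domain wall boundary conditions. Bufetov \cite{Bu} announced the domain wall limit shapes for $\Delta<-1$ and $-1<\Delta\le 1/2$.

In this paper we remove both limitations. Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:main}) is that every limit shape on a cylinder has a momentum for which all the $H_v$ are constant from one end to the other. It holds for all $\Delta$ and for inhomogeneous weights. The only assumption is that the boundary data do not force the maximal slope along an entire horizontal line. In frozen regions the momentum is not determined by the height function, and a wrong choice violates the conservation laws. The theorem says that a single choice works for all $v$.

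The method has two further consequences. In a planar domain, away from frozen regions, every weak solution of the Euler--Lagrange equation with spectral parameter $u$ and locally bounded $(p,q)\in\pa\sigma_u(\nabla h)$ satisfies
\[
\pa_x\,\tau_v(p,\pa_yh)+\pa_y\,\tau_{u-v}(q,\pa_xh)=0,\qquad 0<v<u .
\]
Here $\sigma$ is the surface tension and $\tau$ is the Hamiltonian density. An integrated form of this law holds across frozen regions (Theorem \ref{thm:local}). Also, the Hessian identity which \cite{RS} takes from the Bethe ansatz holds unconditionally almost everywhere (Theorem \ref{thm:hess}). This recovers the Poisson commutativity theorem of \cite{RS}.

The proof inserts a thin band of columns with spectral parameter $v$ into the cylinder. The free energy does not depend on the position of the band, and its derivative in the width of the band is expressed through $H_v$. A remark in \cite{RS} already suggests deriving commutativity of Hamiltonians directly from that of transfer matrices. In finite dimensions, the link between commuting Hamiltonians and commuting action semigroups is studied in \cite{BT,CV,DZ}. Our weak form of Hamilton's equations follows Rockafellar's approach to convex problems \cite{Ro2}. The planar result uses Baxter's $Z$-invariance \cite{Ba2}. It is analogous to the closure relation for Lagrangian multiforms \cite{LN} and to the continuity equations of generalized hydrodynamics \cite{CDY}.

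Section \ref{sec:model} describes the model and Section \ref{sec:thermo} its thermodynamic limit. The main theorem is proved in Section \ref{sec:ham}. Section \ref{sec:local} treats planar domains, and Section \ref{sec:poisson} the Hessian identity. The appendices prove the form of the variational principle that we need and the existence of momenta.

\section{The 6-vertex model}\label{sec:model}

\subsection{Height functions and weights}
We identify the faces of the 6-vertex lattice with the points of $\ZZ^2$. A \emph{height function} is a function with $\theta(i,j)\in\frac{i+j}2+\ZZ$ whose values at neighboring points differ by $\pm\frac12$. A unit square has weight $a$ if the heights at its SW and NE corners differ, weight $b$ if those at its NW and SE corners differ, and weight $c$ otherwise. The weight of $\theta$ is the product over all squares.

Fix one of the following families, with spectral parameter $u\in U$:
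\[
\begin{array}{lll}
\Delta=-\cosh\gamma: & (a,b,c)=(\sinh(\gamma-u),\sinh u,\sinh\gamma), & U=(0,\gamma),\\
\Delta=-1: & (a,b,c)=(1-u,u,1), & U=(0,1),\\
\Delta=-\cos\gamma: & (a,b,c)=(\sin(\gamma-u),\sin u,\sin\gamma), & U=(0,\gamma),\ \gamma<\pi,\\
\Delta=1: & (a,b,c)=(1+u,u,1), & U=(0,\infty),\\
\Delta=\cosh\gamma: & (a,b,c)=(\sinh(\gamma+u),\sinh u,\sinh\gamma), & U=(0,\infty).
\end{array}
\]
Up to a common factor and a reflection exchanging $a$ and $b$, these cover all positive weights.

\subsection{The Yang--Baxter equation and transfer matrices}
In terms of heights, the Yang--Baxter equation \cite{Ba} reads as follows. Assign numbers $\lambda_1>\lambda_2>\lambda_3$, with differences in $U$, to the directions $e_1,e_2,e_3$ of a unit cube. Give the faces parallel to $e_i,e_j$, $i<j$, the parameter $\lambda_i-\lambda_j$. Fix the heights at the six vertices other than $e_2$ and $e_1+e_3$. Then
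\begin{equation}\label{eq:ybe}
\sum_{\theta(e_2)}\ \prod_{\text{faces}\,\ni\, e_2}\text{weight}\;=\sum_{\theta(e_1+e_3)}\ \prod_{\text{faces}\,\ni\, e_1+e_3}\text{weight}.
\end{equation}

Fix a continuous $1$-periodic function $\xi$, and assume that the open interval
\[
\U=\{v:\ v-\xi(y)\in U\text{ for all }y\}
\]
is nonempty. On a cylinder with an even number $N$ of rows, a column of heights is a function $\eta$ on $\ZZ$ with $N$-periodic increments. For $v\in\U$, let $T_v(\eta,\eta')$ be the product of the weights of the $N$ squares between the columns $\eta$ and $\eta'$, the $j$-th square having parameter $v-\xi(j/N)$. It is zero unless $|\eta-\eta'|\equiv\frac12$. Then
\begin{equation}\label{eq:comm}
T_vT_{v'}=T_{v'}T_v .
\end{equation}
Indeed, multiplying $T_v(\eta,\eta')$ by $\exp\big(\mu\sum_{j=1}^N(\eta'_j-\eta_j)\big)$ and summing over $\eta'$ with given increments yields the usual transfer matrix in a field. These matrices commute for every $\mu$ \cite{Ba,KRS}, and comparing coefficients of the exponentials gives \eqref{eq:comm}.

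\section{The thermodynamic limit and limit shapes}\label{sec:thermo}

\subsection{The variational principle}
Let $Q=[-\frac12,\frac12]^2$. A Lipschitz function is \emph{admissible} if its gradient lies in $Q$ almost everywhere.

We allow periodic weights. A \emph{pattern} is a list $w=(w_1,\dots,w_\ell)$ of positive triples, with $w_{i\bmod\ell}$ used in column $i$. For $\zeta\in Q$ and $n$ divisible by $2\ell$, let $Z_n^\eps(\zeta)$ be the total weight of the height functions on $\{0,\dots,n\}^2$ with $|\theta(z)-\zeta\cdot z|\le\eps n$ for all $z$. The surface tension is
\[
\sigma^w(\zeta)=-\lim_{\eps\to0}\limsup_{n\to\infty}n^{-2}\log Z_n^\eps(\zeta).
\]
For a single triple with parameter $u$ we write $\sigma_u(s,t)$. It is symmetric in $s$ and $t$.

Let $\Sigma$ be a cylinder cut into finitely many annuli, or one of the surfaces glued from rectangles in Section \ref{sec:local}. Suppose that each piece carries a pattern depending continuously on the point, and let $S[k]=\int_\Sigma\sigma^w(\nabla k)$. Approximate $\Sigma$ by lattices of mesh $1/N$, with side lengths correct up to $O(1)$ lattice steps. Given functions $g_\pm$ on two boundary curves, let $Z_N^\eps(g_-,g_+)$ be the total weight of the height functions for which $\theta/N$ is within $\eps$ of $g_\pm$ on those curves. On a cylinder this is measured over one period.

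\begin{proposition}\label{prop:vp}
The function $\sigma^w$ is convex and continuous on $Q$, and is Lipschitz in the logarithms of the weights. Moreover,
\[
\lim_{\eps\to0}\limsup_{N\to\infty}N^{-2}\log Z_N^\eps(g_-,g_+)=-\min\{S[k]:\ k\text{ admissible with boundary values }g_\pm\},
\]
with $\min\emptyset=+\infty$. The same holds with $\liminf$.
\end{proposition}

This is a variant of the variational principles in \cite{CKP,Sh,LT}, and we prove it in Appendix \ref{app:vp}. The same proof on a torus identifies $\sigma_u$ with the Legendre transform of the toroidal free energy, which is the definition used in \cite{RS}.

\subsection{Limit shapes on a cylinder}
Consider the cylinder $[0,T]\times\RR/\ZZ$. Fix a monodromy $m\in[-\frac12,\frac12]$ and put
\[
X=\{g:\RR\to\RR:\ |g'|\le\tfrac12,\ \ g(y+1)=g(y)+m\}.
\]
We view admissible functions as paths $x\mapsto k(x)\in X$. Let $u:[0,T]\to\U$ be Lipschitz, and define
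\[
S_{x_-,x_+}[k]=\int_{x_-}^{x_+}\!\int_0^1\sigma_{u(x)-\xi(y)}(\pa_xk,\pa_yk)\,dy\,dx .
\]
Let $A_{x_-,x_+}(g_-,g_+)$ be the minimum of this functional subject to $k(x_\pm)=g_\pm$. It is a convex function on $X\times X$ with values in $(-\infty,+\infty]$.

Let $\chi_0,\chi_1\in X$ and $\mu\in\RR$, and let $J$ be either $\{0\}$ or $\RR$. A \emph{limit shape} is any minimizer of
\begin{equation}\label{eq:bvp}
S_{0,T}[k]-\mu C,\qquad k(0)=\chi_0,\quad k(T)=\chi_1+C,\quad C\in J .
\end{equation}
We do not assume that it is unique. The case $J=\RR$, with $u$ and $\xi$ constant, is the problem of \cite{RS}. The boundary data are \emph{unsaturated} if $\|\chi_1+C-\chi_0\|<T/2$ for some $C\in J$. Here and below $\|\cdot\|$ is the supremum norm for functions and the total variation for measures.

\subsection{Inserting columns}
The Hamiltonian density is
\[
\tau_u(p,t)=\max_{|s|\le1/2}\big(ps-\sigma_u(s,t)\big).
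\]
It is convex in $p$ and concave in $t$. Let $V\subset\U$ be finite, let $\alpha=(\alpha_v)_{v\in V}$ be positive integers, and put $|\alpha|=\sum\alpha_v$ and $T_\alpha=\prod T_v^{\alpha_v}$. For $|r|\le|\alpha|/2$ and $|t|\le\frac12$ define
\[
\sigma_\alpha(y;r,t)=\min\Big\{\sum_v\alpha_v\,\sigma_{v-\xi(y)}(r_v,t):\ \sum_v\alpha_vr_v=r,\ |r_v|\le\tfrac12\Big\}.
\]
Its Legendre transform in $r$ is $\sum_v\alpha_v\tau_{v-\xi(y)}(p,t)$.

\begin{lemma}\label{lem:word}
Let $w$ be a pattern containing the parameter $v-\xi(y)$ exactly $\alpha_v$ times for each $v\in V$. Then $\sigma_\alpha(y;r,t)=|\alpha|\,\sigma^w(r/|\alpha|,t)$.
\end{lemma}

\begin{proof}
Freeze $\xi$ at the value $\xi(y)$. By \eqref{eq:comm}, $N$ repetitions of the pattern have the transfer matrix $\prod_vT_v^{\alpha_vN}$. Apply Proposition \ref{prop:vp} to both arrangements of the columns, with linear boundary values of slope $t$ which differ by $r$. By Jensen's inequality on each annulus, the two minima are the two sides of the identity.
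\end{proof}

In particular $\sigma_\alpha$ is continuous. After rescaling the horizontal coordinate, the action of $\lfloor\delta N\rfloor$ copies of $T_\alpha$ is
\[
B_\alpha^\delta(f,g)=\min\Big\{\int_0^\delta\!\!\int\sigma_\alpha(y;\pa_zk,\pa_yk)\,dy\,dz:\ k(0)=f,\ k(\delta)=g\Big\},
\]
where $|\pa_zk|\le|\alpha|/2$ and $|\pa_yk|\le\frac12$. Write $(A\circ B)(f,g)=\inf_e\,[A(f,e)+B(e,g)]$.

\begin{proposition}\label{prop:exch}
Let $A=A_{x_-,x_+}$. If $\alpha+\beta=\tilde\alpha+\tilde\beta$, then for all $\delta>0$
\begin{equation}\label{eq:exch}
B_\alpha^\delta\circ A\circ B_\beta^\delta=B_{\tilde\alpha}^\delta\circ A\circ B_{\tilde\beta}^\delta .
\end{equation}
The same holds with $A$ omitted.
\end{proposition}

\begin{proof}
By \eqref{eq:comm} the two lattice partition functions are equal. Apply Proposition \ref{prop:vp} and Lemma \ref{lem:word}.
\end{proof}

\section{The Hamiltonian framework with gradient constraints}\label{sec:ham}

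\subsection{Hamiltonians and momenta}
Since $\tau$ grows linearly in $p$, we let momenta be finite signed measures on the circle. For $P=p\,dy+P^{\rm sing}$, $g\in X$ and $v\in\U$, put
\[
H_v(P,g)=\int\tau_{v-\xi(y)}\big(p(y),g'(y)\big)\,dy+\tfrac12\|P^{\rm sing}\| .
\]
For absolutely continuous $P$ these are the Hamiltonians of \cite{RS,KRS}. Write $H_\alpha=\sum\alpha_vH_v$ and $L_\alpha(r,g)=\int\sigma_\alpha(y;r(y),g'(y))\,dy$.

\begin{lemma}\label{lem:H}
The Hamiltonians have the following properties.
\begin{enumerate}
\item $|H_v(P,g)-\frac12\|P\||\le C_v$, and $H_v$ is continuous in $v$ uniformly in $(P,g)$.
\item $H_\alpha(P,g)=\sup_r[\la P,r\ra-L_\alpha(r,g)]$, over continuous $r$ with $\|r\|\le|\alpha|/2$. The same holds for each $H_v$, which is therefore convex and weak$^*$ lower semicontinuous in $P$.
\item $H_v(P,\cdot)$ is upper semicontinuous on $X$ for uniform convergence.
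\item Every $k$ allowed in the definition of $B^\delta_\alpha$ satisfies
\[
\int_0^\delta\!\!\int\sigma_\alpha(y;\pa_zk,\pa_yk)\,dy\,dz-\la P,k(\delta)-k(0)\ra\ge-\int_0^\delta H_\alpha(P,k(z))\,dz .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\sigma$ is bounded and Lipschitz in the logarithms of the weights.

In (2), the supremum over Borel functions $r$ equals $H_\alpha$, by pointwise maximization. Such functions are $(dy+|P|)$-almost everywhere limits of continuous ones with the same bound, so dominated convergence gives the claim.

For (3), the integral is a concave, $L^1$-continuous function of $g'$, so it is weakly upper semicontinuous. Uniform convergence in $X$ implies weak convergence of $g'$.

For (4), apply the Fenchel inequality to $p$, and the bound $\|k(\delta)-k(0)\|\le\delta|\alpha|/2$ to $P^{\rm sing}$.
\end{proof}

Let $h$ be admissible. A \emph{momentum} of $h$ is a family of measures $P(x)$, $x\in[0,T]$, such that for all $x_-<x_+$ and all admissible $k$
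\begin{equation}\label{eq:mom}
S_{x_-,x_+}[k]-S_{x_-,x_+}[h]\ge\la P(x_+),k(x_+)-h(x_+)\ra-\la P(x_-),k(x_-)-h(x_-)\ra .
\end{equation}
This is the weak form of Hamilton's equations with gradient constraints. Suppose that on some open set $h$ is smooth and $\nabla h$ takes values in the interior of $Q$ where $\sigma$ is smooth. Testing \eqref{eq:mom} with small perturbations of $h$ gives the Euler--Lagrange equation and $P(x)=\pa_s\sigma(\nabla h)\,dy$ on this set, as in \cite{RS}.

\begin{proposition}\label{prop:exist}
Every limit shape with unsaturated boundary data has a momentum. If $J=\RR$, it can be chosen with total mass $\mu$.
\end{proposition}

The proof is in Appendix \ref{app:mom}.

We say that two measures \emph{agree off the frozen set} of $g\in X$, and write $P\sim\tilde P$, if $\la P-\tilde P,\varphi\ra=0$ for every Lipschitz function $\varphi$ on the circle with $\varphi'=0$ almost everywhere on $\{|g'|=\frac12\}$. This is a weak$^*$ closed linear condition. It implies that the total masses are equal, and it implies $P=\tilde P$ if $|g'|<\frac12$ almost everywhere. At time $x$ it always refers to $g=h(x)$.

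\subsection{Conservation laws}

\begin{theorem}\label{thm:main}
Let $h$ be an admissible function with a momentum $P^0$. Then $h$ has a momentum $P$, with $P(x)\sim P^0(x)$ for all $x$, such that
\[
H_v\big(P(x),h(x)\big)=H_v\big(P(0),h(0)\big)\qquad\text{for all }x\in[0,T]\text{ and all }v\in\U .
\]
\end{theorem}

Together with Proposition \ref{prop:exist}, this gives the following.

\begin{corollary}\label{cor:main}
For every $\Delta$, every limit shape on a cylinder with unsaturated boundary data has a momentum along which all the Hamiltonians $H_v$ are conserved.
\end{corollary}

We state the main step in a form that will also serve in Section \ref{sec:local}. The variable $y$ runs over a circle or a segment $\Gamma$. On a segment, $X$ consists of all functions with $|g'|\le\frac12$. We allow two families of surface tensions, marked $-$ and $+$, whose spectral parameters are piecewise continuous in $y$. They define $H^\pm$, $L^\pm$ and $B^{\pm}$ as above, and Lemma \ref{lem:H} remains valid.

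Let $A$ be a convex function on $X\times X$, finite at $(h_-,h_+)$. Assume that whenever $\alpha+\beta=\tilde\alpha+\tilde\beta$,
\begin{equation}\label{eq:exch2}
B_\alpha^{-,\delta}\circ A\circ B_\beta^{+,\delta}=B_{\tilde\alpha}^{-,\delta}\circ A\circ B_{\tilde\beta}^{+,\delta}+O(\delta^2)\quad\text{uniformly on }X\times X .
\end{equation}
On the cylinder this holds by Proposition \ref{prop:exch}. Call a pair of measures $(P_-,P_+)$ \emph{compatible} if
\[
A(g_-,g_+)-A(h_-,h_+)\ge\la P_+,g_+-h_+\ra-\la P_-,g_--h_-\ra\qquad\text{for all }g_\pm\in X .
\]

\begin{lemma}\label{lem:key}
Let $(P_-,P_+)$ be compatible and let $\alpha+\beta=\tilde\alpha+\tilde\beta$. Then there is a compatible pair $(\tilde P_-,\tilde P_+)$ with $\tilde P_\pm\sim P_\pm$ such that
\begin{gather}
\la P_--\tilde P_-,g-h_-\ra\ge0,\qquad\la\tilde P_+-P_+,g-h_+\ra\ge0\qquad\text{for all }g\in X,\label{eq:tight}\\
H^-_{\tilde\alpha}(\tilde P_-,h_-)+H^+_{\tilde\beta}(\tilde P_+,h_+)\le H^-_\alpha(P_-,h_-)+H^+_\beta(P_+,h_+).\label{eq:drop}
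\end{gather}
\end{lemma}

\begin{proof}
Denote the right side of \eqref{eq:drop} by $E$. For $\mathbf g=(f_-,g_-,g_+,f_+)\in X^4$ put
\[
G(\mathbf g)=\la P_-,f_--h_-\ra-\la P_+,f_+-h_+\ra+A(g_-,g_+)-A(h_-,h_+).
\]
This function is convex and vanishes at $\mathbf h=(h_-,h_-,h_+,h_+)$. Let
\[
F(\delta)=\inf_{\mathbf g}\Big[G(\mathbf g)+B^{-,\delta}_\alpha(f_-,g_-)+B^{+,\delta}_\beta(g_+,f_+)+\|f_--h_-\|^2+\|f_+-h_+\|^2\Big],
\]
and define $\tilde F$ in the same way with $\tilde\alpha,\tilde\beta$. The quadratic terms involve only the outer states $f_\pm$, so \eqref{eq:exch2} gives $\tilde F(\delta)=F(\delta)+O(\delta^2)$.

\smallskip
\emph{Step 1: a lower bound.} Compatibility gives $G(\mathbf g)\ge-\la P_-,g_--f_-\ra-\la P_+,f_+-g_+\ra$. Let $k_\pm$ be minimizers for the two terms $B^\pm$. By Lemma \ref{lem:H}(4), the bracket defining $F$ is at least
\[
\|f_--h_-\|^2+\|f_+-h_+\|^2-\int_0^\delta\big[H^-_\alpha(P_-,k_-(z))+H^+_\beta(P_+,k_+(z))\big]dz .
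\]
The integral is $O(\delta)$, and the choice $\mathbf g=\mathbf h$ shows that $F(\delta)\le O(\delta)$. Hence, for $\mathbf g$ within $\delta^2$ of the infimum, $\|f_\pm-h_\pm\|=O(\sqrt\delta)$, and $k_\pm(z)\to h_\pm$ uniformly as $\delta\to0$. By Lemma \ref{lem:H}(3),
\begin{equation}\label{eq:lower}
\liminf_{\delta\to0}\tilde F(\delta)/\delta=\liminf_{\delta\to0}F(\delta)/\delta\ge-E .
\end{equation}

\smallskip
\emph{Step 2: an upper bound.} For continuous $r=(r_-,r_+)$ with $\|r_-\|\le|\tilde\alpha|/2$ and $\|r_+\|\le|\tilde\beta|/2$, write $L(r)=L^-_{\tilde\alpha}(r_-,h_-)+L^+_{\tilde\beta}(r_+,h_+)$. Let $\mathcal C\subset C(\Gamma)^2\times\RR$ consist of all $(e_-,e_+,\lambda)$ such that
\[
e_-=\rho(g_--f_-)-r_-,\qquad e_+=\rho(f_+-g_+)-r_+,\qquad\lambda\ge\rho\,G(\mathbf g)+L(r)
\]
for some $\rho>0$, $\mathbf g\in X^4$ and $r$. This set is the sum of a convex cone and a convex set, so it is convex. We claim that
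\begin{equation}\label{eq:claim}
(0,0,\lambda_0)\in\overline{\mathcal C}\quad\Longrightarrow\quad\lambda_0\ge-E .
\end{equation}

Take a point of $\mathcal C$ with $\|e_\pm\|\le\eps$, and put $\vartheta=1/(1+2\eps)$. For small $\delta$, test $\tilde F(\delta)$ with $\mathbf h+\vartheta\delta\rho(\mathbf g-\mathbf h)\in X^4$, using linear interpolation in $z$ in both bands. The $z$-derivatives are $\vartheta(r_\pm+e_\pm)$, which are in the allowed range. The $y$-derivatives are within $\delta\rho$ of $h_\pm'$. The quadratic terms are $O(\delta^2)$, and by convexity $G$ contributes at most $\vartheta\delta\rho\,G(\mathbf g)$. Therefore
\[
\limsup_{\delta\to0}\tilde F(\delta)/\delta\le\vartheta\big(\lambda-L(r)\big)+L\big(\vartheta(r+e)\big).
\]
The surface tensions are bounded and uniformly continuous in the slope. So the right side tends to $\lambda_0$ as $\eps\to0$ and $\lambda\to\lambda_0$. With \eqref{eq:lower} this proves \eqref{eq:claim}.

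\smallskip
\emph{Step 3: separation.} For $\eps>0$, strictly separate $(0,0,-E-\eps)$ from $\overline{\mathcal C}$. Since $(0,0,\lambda)\in\mathcal C$ for all large $\lambda$, the coefficient of $\lambda$ can be normalized to $1$. We obtain measures $\tilde P_\pm$ with $\lambda+\la\tilde P_-,e_-\ra+\la\tilde P_+,e_+\ra\ge-E-\eps$ on $\mathcal C$. That is,
\[
\rho\,\tilde G(\mathbf g)+L(r)-\la\tilde P_-,r_-\ra-\la\tilde P_+,r_+\ra\ge-E-\eps,
\]
where
\begin{align*}
\tilde G(\mathbf g)={}&\la P_--\tilde P_-,f_--h_-\ra+\la\tilde P_+-P_+,f_+-h_+\ra\\
&+A(g_-,g_+)-A(h_-,h_+)+\la\tilde P_-,g_--h_-\ra-\la\tilde P_+,g_+-h_+\ra .
\end{align*}
Letting $\rho\to\infty$ gives $\tilde G\ge0$. Varying $f_-$, $f_+$ and $(g_-,g_+)$ separately, we get \eqref{eq:tight} and compatibility. Taking $\mathbf g=\mathbf h$ and using Lemma \ref{lem:H}(2), we get \eqref{eq:drop} up to $\eps$. By Lemma \ref{lem:H}(1) the measures stay bounded as $\eps\to0$, and a weak$^*$ limit point satisfies \eqref{eq:drop} as well as the other conditions.

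\smallskip
\emph{Step 4: agreement off the frozen set.} Since $X$ is invariant under adding constants, \eqref{eq:tight} shows that $P_--\tilde P_-$ has mass zero. So $\la P_--\tilde P_-,\varphi\ra=\int\psi\varphi'$ for a bounded function $\psi$ and all Lipschitz $\varphi$. If $\varphi'$ is supported in $\{|h_-'|\le\frac12-\eps\}$, then small multiples of $\varphi$ of either sign can be added to $h_-$ within $X$, so $\int\psi\varphi'=0$. Thus on $\{|h'_-|<\frac12\}$ the function $\psi$ is almost everywhere constant, and is zero when $\Gamma$ is a segment. This gives $P_-\sim\tilde P_-$. The argument for $P_+$ is the same.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $P^0$ be a momentum of $h$, let $x_*\in[0,T]$, and put $I_v=H_v(P^0(x_*),h(x_*))$. Then $h$ has a momentum $P$ with $P(x)\sim P^0(x)$ and $H_v(P(x),h(x))\le I_v$ for all $x$ and $v$.
\end{lemma}

\begin{proof}
For one fixed $v$, the bound confines each $P(x)$ to a weak$^*$ compact ball. All the required conditions are weak$^*$ closed. By Tychonoff's theorem it is enough to satisfy them for a finite set $V\subset\U$ and finitely many times $x_0<\dots<x_n$, one of which is $x_*$.

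Let $\Pi$ be the set of tuples $(P_j)$ with $P_j\sim P^0(x_j)$ such that each $(P_j,P_{j+1})$ is compatible for $A_{x_j,x_{j+1}}$ at $(h(x_j),h(x_{j+1}))$. Adding the inequalities for consecutive intervals gives \eqref{eq:mom} for any two of these times. The set $\Pi$ is nonempty, convex and weak$^*$ closed. For an array $w=(w_{jv})$ of positive rationals, let
\[
M(w)=\inf_{\Pi}\sum_{j,v}w_{jv}\,H_v(P_j,h(x_j)).
\]

Suppose that $\tilde w$ differs from $w$ only in rows $j$ and $j+1$, and has the same sums $\sum_iw_{iv}$. Clear denominators and apply Lemma \ref{lem:key} to $(P_j,P_{j+1})$. By \eqref{eq:tight}, the new measures are still compatible with $P_{j-1}$ and $P_{j+2}$, so the new tuple lies in $\Pi$. Hence $M(\tilde w)\le M(w)$, and by symmetry $M(\tilde w)=M(w)$.

A sequence of such moves makes every entry outside the row of $x_*$ equal to any given small rational $\eps$. Testing with $P^0$ and letting $\eps\to0$, we obtain
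\begin{equation}\label{eq:M}
M(w)\le\sum_{j,v}w_{jv}I_v .
\end{equation}

Consider the set of arrays $z$ such that $z_{jv}\ge H_v(P_j,h(x_j))-I_v$ for some tuple in $\Pi$. By Lemma \ref{lem:H} it is convex, closed and bounded below. If it did not contain $0$, some $w\ge0$ would satisfy $\inf w\cdot z>0$ on it. Since the set is bounded below, we could increase $w$ slightly to a positive rational array with the same property, contradicting \eqref{eq:M}. So the set contains $0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Abbreviate $H_v(P(x),h(x))$ to $H_v(P,x)$. Let $\mathcal P$ be the set of momenta with $P(x)\sim P^0(x)$ and $H_v(P,x)\le H_v(P^0,0)$ for all $x$ and $v$. It is compact, and it is nonempty by Lemma \ref{lem:bound}.

Choose a dense sequence $v_n\in\U$ and numbers $c_n>0$ with $\sum c_n(1+C_{v_n})<\infty$. The function $\Phi(P)=\sum c_nH_{v_n}(P,0)$ is lower semicontinuous on $\mathcal P$, so it has a minimizer $P^1$. Lemma \ref{lem:bound} gives $P\in\mathcal P$ with $H_v(P,x)\le H_v(P^1,0)$ for all $x$ and $v$.

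Suppose that this inequality is strict for some $x_*$ and $v$. By continuity in $v$, it is strict at $x_*$ for some $v_n$. Applying Lemma \ref{lem:bound} to $P$ and $x_*$ gives $P^2\in\mathcal P$ with $H_v(P^2,0)\le H_v(P,x_*)$ for all $v$. Then $\Phi(P^2)<\Phi(P^1)$, a contradiction. Hence $H_v(P,x)=H_v(P^1,0)$ for all $x$ and $v$.
\end{proof}

\subsection{The Hamiltonians in frozen regions}
At $t=\frac12$ the entropy vanishes, and a square has type $a$ or $b$ according to the sign of its horizontal increment. Thus $\sigma_u(s,\frac12)=-(\frac12+s)\log a-(\frac12-s)\log b$, and
\begin{equation}\label{eq:frozen}
\tau_u(p,\tfrac12)=\tfrac12\log(ab)+\tfrac12\,|p-\log(b/a)| .
\end{equation}

\begin{remark}
The choice of momentum in Theorem \ref{thm:main} is necessary. For homogeneous weights, $m=\frac12$ and $h=y/2$, any family $P(x)$ of total mass $\log(b/a)$ is a momentum. By \eqref{eq:frozen}, $H_v$ need not be constant along it.
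\end{remark}

\begin{remark}
The Hamiltonians are independent. Take $v_1<\dots<v_n$ and $g\in X$ with $g'=\frac12$ on $n$ disjoint intervals. The corner of \eqref{eq:frozen} is strictly increasing in the spectral parameter. On the $j$-th interval, choose $p$ above the corners for $v_1,\dots,v_j$ and below the others. The derivative of $H_{v_i}$ under a constant shift of $p$ on that interval is half its length, with sign $+$ exactly when $i\le j$. This matrix is invertible, so $(H_{v_1},\dots,H_{v_n})$ has rank $n$ at this point.
\end{remark}

\section{Local conservation laws}\label{sec:local}

Let $R$ be a rectangle in the plane with sides parallel to the axes. Give it the spectral parameter $u(x)-\xi(y)\in U$, with $u$ and $\xi$ continuous, and let $S_R$ be the action. Put
\[
\U_R=\{v:\ v-\xi(y)\in U\text{ and }u(x)-v\in U\text{ on }R\}.
\]
For a constant $u$ and $\xi=0$ this is $(0,u)$.

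Let $\Gamma_-$ be the union of the left and bottom sides, and $\Gamma_+$ the union of the top and right sides. We identify both with one segment, running from the NW to the SE corner. Let $P$ be a measure on $\Gamma_\pm$ with density $p$ on the vertical side and $q$ on the horizontal side. For $v\in\U_R$ put
\[
H^\pm_v(P,g)=\int_{\rm vertical}\tau_{v-\xi(y)}(p,\pa_yg)\,dy+\int_{\rm horizontal}\tau_{u(x)-v}(q,\pa_xg)\,dx+\tfrac12\|P^{\rm sing}\| .
\]
A \emph{momentum} of an admissible function $h$ on $R$ is a pair of measures $P_\pm$ on $\Gamma_\pm$ such that
\[
S_R[k]-S_R[h]\ge\la P_+,k-h\ra-\la P_-,k-h\ra\qquad\text{for all admissible }k .
\]

\begin{theorem}\label{thm:local}
If $h$ has a momentum $P^0_\pm$ on $R$, then it has a momentum $P_\pm\sim P^0_\pm$ such that $H^-_v(P_-,h)=H^+_v(P_+,h)$ for all $v\in\U_R$.
\end{theorem}

\begin{proof}
Let $A(g_-,g_+)$ be the minimum of $S_R$ with boundary values $g_\pm$ on $\Gamma_\pm$. It suffices to verify \eqref{eq:exch2}. Lemma \ref{lem:key} then applies, and the proofs of Lemma \ref{lem:bound} and Theorem \ref{thm:main} go through with the two slices $\Gamma_\pm$ in place of the times $x$.

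Add a third lattice direction $z$, and let $K=\lfloor\delta N\rfloor$. Assign to consecutive layers in this direction the parameters $v$ from $K$ copies of a pattern with multiplicities $\alpha$, followed by $K$ copies of a pattern with multiplicities $\beta$. Assign $u(x)$ to the $x$-direction and $\xi(y)$ to the $y$-direction.

Consider the surface formed by the wall over $\Gamma_-$ in the first group of layers, the rectangle $R$ at the level between the groups, and the wall over $\Gamma_+$ in the second group. Its squares have the parameters $v-\xi(y)$, $u(x)-\xi(y)$ and $u(x)-v$. Prescribe the heights on $\Gamma_-$ at the lowest level and on $\Gamma_+$ at the highest level. By Proposition \ref{prop:vp} and Lemma \ref{lem:word}, the minimal action of this surface is $B^{-,\delta}_\alpha\circ A\circ B^{+,\delta}_\beta$.

Apply \eqref{eq:ybe} with $(e_1,e_2,e_3)=(e_x,e_z,e_y)$ to the cubes above $R$, one at a time, starting from the SW corner. This raises $R$ by one level without changing the partition function. So we may move $R$ to the highest level, and it remains to reorder the layers of the wall over $\Gamma_-$.

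Take adjacent layers with parameters $v>v'$, so that $v-v'\in U$. Attach a square with parameter $v-v'$ to one end of this pair of layers, and move it to the other end using \eqref{eq:ybe}. This interchanges the two layers. Now sum the resulting identity over the two intermediate heights at the ends. The weight of the attached square, summed over its outer corner, lies between two positive constants. Hence interchanging the layers changes each matrix element of their product by a bounded factor.

Passing from $(\alpha,\beta)$ to $(\tilde\alpha,\tilde\beta)$ takes $O(K^2)$ interchanges. So $N^{-2}\log Z$ changes by $O(\delta^2)$, uniformly in the boundary values. This proves \eqref{eq:exch2}.
\end{proof}

\begin{corollary}\label{cor:local}
Let $h$ satisfy $|\pa_xh|,|\pa_yh|<\frac12$ almost everywhere in a planar domain. Let $(p,q)$ be a locally bounded measurable field with
\[
(p,q)\in\pa\sigma_{u(x)-\xi(y)}(\nabla h)\ \text{ almost everywhere},\qquad\pa_xp+\pa_yq=0 .
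\]
If $v-\xi(y)$ and $u(x)-v$ lie in $U$ throughout the domain, then in the sense of distributions
\begin{equation}\label{eq:local}
\pa_x\,\tau_{v-\xi(y)}(p,\pa_yh)+\pa_y\,\tau_{u(x)-v}(q,\pa_xh)=0 .
\end{equation}
\end{corollary}

\begin{proof}
Locally $(p,q)=(\pa_y\phi,-\pa_x\phi)$ with $\phi$ Lipschitz. On a rectangle, the subgradient inequality and Stokes' formula give
\[
S_R[k]-S_R[h]\ge\int_R(p,q)\cdot\nabla(k-h)=\oint_{\pa R}(k-h)\,d\phi .
\]
So for almost every $R$, the measures $p\,dy$ and $q\,dx$ on the sides form a momentum. For almost every $R$, the tangential derivative of $h$ is also less than $\frac12$ in absolute value almost everywhere on $\pa R$, so that $\sim$ means equality. By Theorem \ref{thm:local}, the vector field in \eqref{eq:local} has zero flux through almost every rectangle. Hence its divergence vanishes.
\end{proof}

\section{Poisson commutativity}\label{sec:poisson}

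In this section the weights are homogeneous. On the strip $|t|<\frac12$, the function $\tau_u$ is locally Lipschitz and the map $(\pa_p\tau_u,-\pa_t\tau_u)$ is monotone. A monotone map is differentiable almost everywhere in the interior of its domain \cite{Mi}. Hence $\tau_u$ has a second order Taylor expansion at almost every point of the strip.

\begin{theorem}\label{thm:hess}
Let $u,v\in U$. At every point $(p,t)$ with $|t|<\frac12$ where $\tau_u$ and $\tau_v$ have second order Taylor expansions,
\begin{equation}\label{eq:hess}
\pa_p^2\tau_u\;\pa_t^2\tau_v=\pa_t^2\tau_u\;\pa_p^2\tau_v .
\end{equation}
\end{theorem}

\begin{proof}
The identity is trivial if both second derivatives in $p$ vanish, or if both second derivatives in $t$ vanish. Otherwise put $\tau_1=2\tau_u+\tau_v$ and $\tau_2=\tau_u+2\tau_v$. Then $\lambda_i=\pa_p^2\tau_i$ and $\nu_i=-\pa_t^2\tau_i$ are positive at $(p,t)$, and \eqref{eq:hess} is equivalent to $\nu_1/\lambda_1=\nu_2/\lambda_2$.

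Let $\sigma_i$ and $B_i^\delta$ correspond to $\alpha=(2,1)$ and $\alpha=(1,2)$, with monodromy $m=t$. By Proposition \ref{prop:exch}, $B_1^\delta\circ B_2^\delta=B_2^\delta\circ B_1^\delta$.

Put $s_i=\pa_p\tau_i$, $q_i=-\pa_t\tau_i$ and $\omega_i=\pa_p\pa_t\tau_i$. Since $\lambda_i>0$ and $\tau_i$ is convex in $p$, the supremum expressing $\sigma_i(s_i+\eps\zeta_1,t+\eps\zeta_2)$ through $\tau_i$ is attained within $O(\eps)$ of $p$. Therefore the convex functions
\[
\sigma_i^\eps(\zeta)=\eps^{-2}\big[\sigma_i(s_i+\eps\zeta_1,t+\eps\zeta_2)-\sigma_i(s_i,t)-\eps p\zeta_1-\eps q_i\zeta_2\big],
\]
set to $+\infty$ where undefined, converge locally uniformly to
\[
D_i(\zeta)=\frac{(\zeta_1-\omega_i\zeta_2)^2}{2\lambda_i}+\frac{\nu_i\zeta_2^2}{2}.
\]
As $D_i$ is positive definite, their Legendre transforms also converge locally uniformly.

Evaluate $B^\delta_1\circ B^\delta_2$ at the boundary values $ty+\eps\cos2\pi y$ and $ty+\delta(s_1+s_2)$. Write a competitor as $\eps f$ plus the piecewise linear function with slopes $(s_i,t)$. The linear terms integrate to zero, so the value is
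\[
\delta\sigma_1(s_1,t)+\delta\sigma_2(s_2,t)+\eps^2\min\iint\sigma^\eps_i(\nabla f),\qquad f(0)=\cos2\pi y,\quad f(2\delta)=0 .
\]
Here $i=1$ on $[0,\delta]$ and $i=2$ on $[\delta,2\delta]$.

Let $f_0$ minimize $\iint D_i(\nabla f)$ with the same boundary values. After a shear in $y$ which removes $\omega_i$, it has the form $\varphi(z)\cos2\pi y$, where $\varphi$ minimizes
\[
\frac14\int_0^{2\delta}\big(\lambda_i^{-1}\varphi'^2+4\pi^2\nu_i\varphi^2\big)dz,\qquad\varphi(0)=1,\quad\varphi(2\delta)=0 .
\]
As $\eps\to0$, $\min\iint\sigma_i^\eps(\nabla f)$ converges to this minimum. For the upper bound, test with $f_0$. For the lower bound, apply the Fenchel inequality with the bounded, divergence free field $\nabla D_i(\nabla f_0)$.

As $\delta\to\infty$, the last minimum tends to $\frac\pi2\sqrt{\nu_1/\lambda_1}$. The opposite order of the bands gives $\frac\pi2\sqrt{\nu_2/\lambda_2}$, and the two must be equal.
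\end{proof}

Where $\sigma$ is smooth with nondegenerate Hessian, $-\pa_t^2\tau/\pa_p^2\tau$ is the determinant of that Hessian. So \eqref{eq:hess} says that this determinant does not depend on the spectral parameter at fixed $(p,t)$. This is the fact that \cite{RS} takes from \cite{NK}.

\begin{corollary}
Suppose that $\tau_u$ and $\tau_v$ are $C^2$ on an open subset $O$ of the strip. If $y\mapsto(p(y),g'(y))$ is a $C^1$ loop contractible in $O$, then $\{H_u,H_v\}(p,g)=0$.
\end{corollary}

\begin{proof}
As computed in \cite{RS}, the bracket is, up to sign, the integral of the form $\pa_t\tau_u\,d(\pa_p\tau_v)-\pa_t\tau_v\,d(\pa_p\tau_u)$ over the loop. The weak differential of this form is $(\pa_p^2\tau_u\,\pa_t^2\tau_v-\pa_t^2\tau_u\,\pa_p^2\tau_v)\,dp\wedge dt$, which vanishes by Theorem \ref{thm:hess}.
\end{proof}

\section*{Conclusion}

The gradient constraints of the 6-vertex model preserve all the integrals of motion $H_v$. In frozen regions these integrals act as a selection rule for the momentum. We do not know whether the selected momentum is unique.

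Equation \eqref{eq:local} says that a one-parameter family of $1$-forms is closed, which is an abelian zero curvature relation. We have not constructed action-angle variables, and the conjecture of \cite{RS} on complete integrability is not settled here. Also, in Theorem \ref{thm:local} the momentum on the frozen part of the boundary is chosen separately for each rectangle. It is natural to ask whether one field $(p,q)$ satisfies \eqref{eq:local} in a whole planar domain, frozen regions included.

\appendix

\section{The variational principle}\label{app:vp}

We prove Proposition \ref{prop:vp}. For an admissible function $k$ in lattice units, let $\lfloor k\rfloor(i,j)$ be the largest element of $\frac{i+j}2+\ZZ$ not exceeding $k(i,j)$. This is a height function. Maxima and minima of height functions are also height functions. Directly from its definition, $\sigma=\sigma^w$ is bounded, lower semicontinuous, and Lipschitz in the logarithms of the weights.

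\subsection{Patching}
Suppose that on $\{0,\dots,n\}^2$ the partial derivatives of $k$ are at most $\frac12-\kappa$ in absolute value, and that $|k-\zeta\cdot z|\le\eps n$ with $\eps n\ge1$. Let $d$ be the distance to the boundary of the box. Map each $\theta$ counted in $Z_n^\eps(\zeta)$ to the median of $\theta$, $\lfloor k-\kappa d\rfloor$ and $\lfloor k+\kappa d\rfloor$.

The image equals $\lfloor k\rfloor$ on the boundary, and equals $\theta$ where $\kappa d\ge2\eps n$. So only $O(\eps n^2/\kappa)$ sites change. Both the ratio of weights and the number of preimages are therefore at most $e^{O(\eps n^2/\kappa)}$. Hence the partition function with boundary values $\lfloor k\rfloor$ satisfies
\begin{equation}\label{eq:patch}
Z_n(\lfloor k\rfloor)\ge Z_n^\eps(\zeta)\,e^{-C\eps n^2/\kappa}.
\end{equation}

Let $\zeta$ be interior to $Q$. Tile a large box by boxes of a fixed side $n$, and use the heights $\lfloor\zeta\cdot z\rfloor$ on their boundaries and in the leftover strips. By \eqref{eq:patch}, for every $\eps'>0$,
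\[
\liminf_NN^{-2}\log Z_N^{\eps'}(\zeta)\ge n^{-2}\log Z_n^\eps(\zeta)-C\eps/\kappa .
\]
So at interior points the $\limsup$ in the definition of $\sigma$ can be replaced by $\liminf$.

\subsection{Bounds on a rectangle}
Let $k$ be admissible on a rectangle. Cut the lattice into blocks of side $n=2\ell\lfloor\eta N/2\ell\rfloor$. The leftover strips contribute $O(\eta)$ to $N^{-2}\log Z$. Let $z$ be a point of differentiability of $k$. On the block containing $z$, as $N\to\infty$ and then $\eta\to0$, the function $k$ is within $o(\eta)$ of an affine function with slope $\nabla k(z)$, and the weights tend to those at $z$.

For the upper bound, the total weight of all $\theta$ with $\|\theta/N-k\|\le\eta^2$ is at most the product of the corresponding sums over blocks, times the contribution of the strips. The normalized logarithm of the sum for the block containing $z$ has upper limit at most $-\sigma(\nabla k(z))$, and is uniformly bounded above. Fatou's lemma gives
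\begin{equation}\label{eq:up}
\lim_{\eps\to0}\limsup_NN^{-2}\log Z_N\big(\|\theta/N-k\|\le\eps\big)\le-S[k].
\end{equation}

For the lower bound, suppose that $k_N\to k$ uniformly, with all partial derivatives at most $\frac12-\kappa$ in absolute value. Fix the heights to be $\lfloor Nk_N\rfloor$ on all block boundaries and in the leftover strips. Such configurations stay within $O(\eta N)$ of $Nk$. By \eqref{eq:patch}, the normalized logarithm of the sum for the block containing $z$ has lower limit at least $-\sigma(\nabla k(z))$. It is uniformly bounded below, so Fatou's lemma gives, for every $\eps>0$,
\begin{equation}\label{eq:low}
\liminf_NN^{-2}\log Z_N\big(\|\theta/N-k\|\le\eps,\ \theta=\lfloor Nk_N\rfloor\text{ on the boundary}\big)\ge-S[k].
\end{equation}

\subsection{Convexity and continuity}
Apply \eqref{eq:low} to piecewise affine functions whose gradient alternates between two interior slopes on thin parallel strips. This shows that $\sigma$ is convex in the interior of $Q$.

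Let $K$ be a multiple of $2\ell$. Let $f$ be the walk on $\ZZ$ from $0$ which repeatedly makes $K$ steps forward, $\ell$ steps back and $\ell$ steps forward, stopped on first reaching $n$. The map $\theta\mapsto\theta(f(i),f(j))$ is an injection into height functions on a larger box. It replaces the slope $\zeta$ by $\zeta_K=\zeta K/(K+2\ell)$. It reproduces every square of $\theta$ with its weight, and adds $O(\ell n^2/K)$ further squares. Thus $\sigma(\zeta_K)\le\sigma(\zeta)+C\ell/K$.

By lower semicontinuity, $\sigma(\zeta_K)\to\sigma(\zeta)$, so $\sigma$ is convex on all of $Q$. A finite lower semicontinuous convex function on a polygon is continuous \cite[Theorem 10.2]{Ro1}. It follows that $S$ is lower semicontinuous for uniform convergence, and the minima in Proposition \ref{prop:vp} are attained when finite.

\subsection{Gluing}
Cut $\Sigma$ into rectangles. The admissible functions with boundary values $g_\pm$ form a compact set. Cover it by finitely many small balls to which \eqref{eq:up} applies. By compactness, for small $\eps$ and large $N$ these balls contain the interpolations of all configurations counted in $Z_N^\eps(g_-,g_+)$. This proves the upper bound.

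For the lower bound, let $k$ be a minimizer and $\kappa>0$ be small. Transfer $(1-\kappa)k$ to the lattice surface by rescaling the sides. On a cylinder, add a multiple of $y$ of size $O(1/N)$ so that the monodromy of $Nk_N$ is an integer. The heights $\lfloor Nk_N\rfloor$ then agree along all glued sides, and we apply \eqref{eq:low} on each rectangle. Since $S[(1-\kappa)k]\to S[k]$ as $\kappa\to0$, the proof is complete. \qed

\section{Existence of momenta}\label{app:mom}

We prove Proposition \ref{prop:exist}. Let $h$ be a limit shape and let $S_*$ be the minimum in \eqref{eq:bvp}. Choose $C_0\in J$ and $\kappa>0$ so that the linear interpolation $\bar k$ from $\chi_0$ to $\chi_1+C_0$ satisfies $|\pa_x\bar k|\le\frac12-\kappa$.

Fix $0=x_0<\dots<x_n=T$. Take $C\in J$ and admissible functions $k_j$ on $[x_{j-1},x_j]$, which need not match. Put $k_0=\chi_0$ and $k_{n+1}=\chi_1+C$. Let $e_j=k_{j+1}(x_j)-k_j(x_j)$ be the jumps, and let $\eps=\sum_{j=0}^n\|e_j\|$. We claim that
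\begin{equation}\label{eq:mend}
\sum_{j=1}^nS_{x_{j-1},x_j}[k_j]-\mu C\ge S_*-\Lambda\eps,
\end{equation}
with $\Lambda$ independent of the partition. For $\eps\ge\kappa T$ this is clear, since $\sigma$ is bounded and $|C|\le\text{const}+\eps$.

Let $0<\eps<\kappa T$. At each $x_j$ insert a band of width $2\|e_j\|$ and interpolate linearly across it. This gives an admissible function $\hat k$ on a cylinder of length $\lambda T$, where $\lambda=1+2\eps/T$. Put $\vartheta=\eps/(\kappa T)$ and
\[
k(x,y)=(1-\vartheta)\,\hat k(\lambda x,y)+\vartheta\,\bar k(x,y).
\]
Then $\nabla k=(1-\vartheta)(\nabla\hat k)(\lambda x,y)+\vartheta\zeta$, where
\[
\zeta=\big(\pa_x\bar k+2\kappa(1-\vartheta)\pa_x\hat k,\ \pa_y\bar k\big)\in Q .
\]
So $k$ is a competitor in \eqref{eq:bvp}, with the constant $(1-\vartheta)C+\vartheta C_0$. Each point of the original pieces has moved by $O(\eps)$, and $u$ is Lipschitz. By convexity and boundedness of $\sigma$, the value of \eqref{eq:bvp} at $k$ exceeds the left side of \eqref{eq:mend} by at most $O(\eps)$. This proves the claim.

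The left side of \eqref{eq:mend} is convex in $((k_j),C)$, and the jumps are affine in these variables. By the Hahn--Banach theorem there are measures $P_j$ with $\|P_j\|\le\Lambda$ such that
\[
\sum_{j=1}^nS_{x_{j-1},x_j}[k_j]-\mu C+\sum_{j=0}^n\la P_j,e_j\ra\ge S_*
\]
for all choices of $k_j$ and $C$. Taking $k_j=h$ on all intervals but one gives \eqref{eq:mom} for consecutive times, and hence for all pairs of the $x_j$. Adding constants to the $k_j$ shows that all $P_j$ have the same total mass. If $J=\RR$, varying $C$ shows that this mass is $\mu$. Since $\Lambda$ does not depend on the partition, Tychonoff's theorem gives a momentum on all of $[0,T]$. \qed

\end{document}
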